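\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short proof of global existence for wave equations with multiple speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the small data problem on $\R_+\times\R^3$ for the system
\begin{equation}\label{system}
(\partial_t^2-c_I^2\Delta)u^I=C^{IJK}_{abd}\,\partial_du^J\partial_a\partial_bu^K
+B^{IJK}_{ab}\,\partial_au^J\partial_bu^K,\quad 1\le I\le D,
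\end{equation}
with $u(0,\cdot)=u_0$ and $\partial_tu(0,\cdot)=u_1$. The coefficients are real constants, and the speeds $c_I$ are positive and may or may not coincide. We write $\partial=(\partial_0,\dots,\partial_3)=(\partial_t,\nabla)$, and sum over $1\le J,K\le D$ and $0\le a,b,d\le3$.

Small solutions can blow up even when there is only one speed \cite{J}. In that case Christodoulou \cite{C} and Klainerman \cite{K2} showed that the null condition prevents this. Klainerman's argument commutes the equation with the Lorentz boosts
\begin{equation}\label{boost}
L=c^2t\nabla+x\,\partial_t .
\end{equation}
These depend on the speed $c$, so they cannot be commuted with \eqref{system}. We shall see that they can nevertheless be \emph{estimated}, by a two-line computation, and that the problem with several speeds is then hardly more difficult than the classical one.

We make two assumptions. The first is the symmetry needed for energy estimates,
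\begin{equation}\label{sym}
C^{IJK}_{abd}=C^{IJK}_{bad}=C^{KJI}_{abd}.
\end{equation}
The second is the null condition: if $c_I=c_J=c_K$, then
\begin{equation}\label{null}
C^{IJK}_{abd}\xi_a\xi_b\xi_d=B^{IJK}_{ab}\xi_a\xi_b=0
\quad\text{when}\quad \xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2).
\end{equation}

The vector fields that we do commute with the equation are
\[
\Gamma=(\partial,\Omega,S),\qquad \Omega=x\wedge\nabla,\qquad S=t\partial_t+x\cdot\nabla,
\]
and $\Gamma^\alpha$ stands for a product of $|\alpha|$ of them. We put $r=|x|$, $\jx=(1+r^2)^{1/2}$ and $\Box_c=\partial_t^2-c^2\Delta$. On vector-valued functions, $\Box$ acts as $\Box_{c_I}$ in the $I$-th component. The data will lie in the spaces $\HH^k$ of \cite{So}, for which we use the equivalent norm
\[
\|f\|_{\HH^k}=\sum_{|\beta|\le k}\|\jx^{|\beta|}\nabla^\beta f\|_{L^2(\R^3)}.
\]

\begin{theorem}\label{main}
Assume \eqref{sym} and \eqref{null}. There is an $\eps_0>0$ with the following property. If $m\ge9$, $(\nabla u_0,u_1)\in\HH^{m-1}$, and
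\begin{equation}\label{small}
\|\nabla u_0\|_{\HH^8}+\|u_1\|_{\HH^8}\le\eps\le\eps_0,
\end{equation}
then \eqref{system} has a unique global $C^2$ solution. It satisfies $|\partial u|\le C\eps(1+t)^{-1}$, and $\partial u(t,\cdot)\in\HH^{m-1}$ for every $t\ge0$, with locally bounded norm. If also $u_0\in\HH^m$ and $\jx u_1\in\HH^{m-1}$, then $u(t,\cdot)\in\HH^m$ for every $t\ge0$.
\end{theorem}

This contains Sogge's theorem \cite[Theorem 1.1]{So}, in which $m\ge10$, the data are small in $\HH^9$, and the null condition is imposed for every $I$ whenever $c_J=c_K$. One point of wording deserves mention. The conclusion in \cite{So} is printed as $u(t,\cdot)\in\HH^m$ with no further hypothesis, and has to be read as $\partial u(t,\cdot)\in\HH^{m-1}$. Indeed, the free wave with data $(\eps\jx^{-1},0)$ behaves like $\eps/r$ at spatial infinity, and so is not in $L^2$. The last sentence of Theorem \ref{main} gives the printed conclusion for data with the matching decay.

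Several proofs of results of this kind are known. Yokoyama \cite{Y} estimated the fundamental solution, and Sogge \cite{So} combined a pointwise estimate of Keel, Smith and Sogge \cite{KSS} with space-time $L^2$ estimates. Katayama and Kubo \cite{KK} use weighted $L^\infty$--$L^\infty$ estimates, and Lindblad, Nakamura and Sogge \cite{LNS} use a combination of weighted energy estimates. For a single equation, Zhang and Zhou \cite{ZZ} have recently dispensed with time decay, by means of Littlewood--Paley theory and bilinear estimates.

The closest argument to ours, and the simplest earlier one that we know, is that of Sideris and Tu \cite{ST}, which builds on \cite{KS} and \cite{Si}. Hidano \cite{Hi} showed that it also covers semilinear terms. The weaker null condition \eqref{null} and the number of derivatives in \eqref{small} are already found in \cite{ST}. That proof introduces an auxiliary norm with the weights $\langle c_It-r\rangle$, controls it by the Klainerman--Sideris inequality \cite{KS} and a nonlinear absorption argument, and uses four weighted Sobolev inequalities. The decisive energy estimate is then split into an interior region, nonresonant exterior terms, and three kinds of resonant exterior terms.

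We replace all of this by the observation that, at a fixed time, the vector field $Lv$ on $\R^3$ satisfies
\begin{equation}\label{divcurl}
\dive Lv=\partial_t(S+2)v-t\,\Box_cv,\qquad \curl Lv=-\partial_t\Omega v .
\end{equation}
So the boosts of each component, taken at its own speed, are controlled in $\dot H^1\subset L^6$ by the $\Gamma$-energy. A single pointwise inequality, valid at all points and for all interactions, then gains a factor $t^{-1}$, and H\"older's inequality gains a further $t^{-1/3}$. There is no auxiliary weighted norm, no decomposition of space-time, no space-time estimate and no use of the fundamental solution. Only one classical weighted Sobolev inequality is needed.

We have not seen \eqref{divcurl} used before, although the bound it gives carries essentially the same information as the Klainerman--Sideris inequality. Its advantage lies in its form and its proof. The other ideas are borrowed. From \cite{Si} and \cite{ST} we take the pairing of a slowly growing energy with a bounded one of lower order, the use of the null condition in the cubic energy integral, and Lemma \ref{commute}. Lemma \ref{pointwise} is the familiar algebra of the vector field method \cite{K1}, \cite{K2}. As in \cite{So}, we bound $t\,\Box\Gamma^\alpha u$ directly from a pointwise bootstrap assumption. Bounds in $L^6$ are also used in \cite{So}.

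Section 2 collects three standard facts, with proofs. Section 3 contains the estimates that come from \eqref{divcurl}, and Section 4 proves the theorem. Apart from Sobolev's and Hardy's inequalities, the only result that we quote is local existence.

\section{Background: Sobolev estimates, energy estimates and commutators}

In this section and the next, functions are smooth and vanish for large $|x|$. The norm $\|\cdot\|_p$ is that of $L^p(\R^3)$ at a fixed time. We shall use freely that each $[\Gamma,\partial_a]$ is a constant linear combination of the $\partial_b$.

The weighted Sobolev inequality that we need is
\begin{equation}\label{sob}
\jx|h(x)|\le C\sum_{|\alpha|+|\beta|\le2}\|\nabla^\beta\Omega^\alpha h\|_2\le C\|h\|_{\HH^2}.
\end{equation}
For $|x|\le2$ this is the embedding $H^2\subset L^\infty$. For $|x|=R>2$ it is the same embedding on $[R-1,R+1]\times S^2$ with the measure $dr\,d\omega$, which is comparable there to $R^{-2}dx$.

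Next, given $u$, define an operator on $\R^D$-valued functions by
\[
(Pv)^I=\Box_{c_I}v^I-C^{IJK}_{abd}\,\partial_du^J\partial_a\partial_bv^K .
\]
By \eqref{sym}, $P=g^{ab}\partial_a\partial_b$, where the $g^{ab}=g^{ba}$ are symmetric matrices. With $j,k$ summed from $1$ to $3$, let
\[
e(v)=\partial_tv\cdot g^{00}\partial_tv-\partial_jv\cdot g^{jk}\partial_kv .
\]
Fix $\delta_0>0$ so small that $e(v)$ is uniformly comparable to $|\partial v|^2$ when $|\partial u|\le\delta_0$. The product rule gives
\begin{equation}\label{identity}
\partial_te(v)+\partial_j\bigl(2\partial_tv\cdot g^{jb}\partial_bv\bigr)
=2\partial_tv\cdot Pv+O\bigl(|\partial^2u|\,|\partial v|^2\bigr).
\end{equation}
Hence, if $|\partial u|\le\delta_0$ and $\ell\ge0$,
\begin{equation}\label{energy}
\frac{d}{dt}\int\jx^{2\ell}e(v)\,dx
\le C\int\jx^{2\ell}\Bigl(|\partial v|\,|Pv|+(\ell+|\partial^2u|)\,|\partial v|^2\Bigr)dx .
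\end{equation}
Global existence uses only $\ell=0$.

Finally, we differentiate the equation. By a \emph{form} of the first or the second kind we mean, respectively, an expression
\[
Q(v,w)=q_{ab}\,\partial_av\,\partial_bw\qquad\text{or}\qquad
Q(v,w)=q_{abd}\,\partial_dv\,\partial_a\partial_bw
\]
with constant coefficients. Its symbol $q(\xi)$ is $q_{ab}\xi_a\xi_b$ or $q_{abd}\xi_a\xi_b\xi_d$. Write $\xi=(\xi_0,\xi')$. We call $Q$ \emph{admissible} for a triple of speeds if either the speeds are not all equal, or they all equal $c$ and $q$ vanishes on the cone $\xi_0^2=c^2|\xi'|^2$.

\begin{lemma}\label{commute}
If $u$ solves \eqref{system}, then $\Box_{c_I}\Gamma^\alpha u^I$ is a finite sum of terms
\[
Q(\Gamma^\beta u^J,\Gamma^\gamma u^K),\qquad|\beta|+|\gamma|\le|\alpha|,
\]
with $Q$ admissible for $(c_I,c_J,c_K)$. The terms of the second kind with $|\gamma|=|\alpha|$ add up to $C^{IJK}_{abd}\partial_du^J\partial_a\partial_b\Gamma^\alpha u^K$.
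\end{lemma}

\begin{proof}
For $|\alpha|=0$ this is \eqref{null}. The fields $\partial$ and $\Omega$ commute with $\Box_c$, and $\Box_cS=(S+2)\Box_c$. Moreover,
\[
\Gamma Q(v,w)=Q(\Gamma v,w)+Q(v,\Gamma w)+Q'(v,w),
\]
where $Q'$ is a form of the same kind as $Q$. It is zero for a translation and a multiple of $Q$ for $S$. For $\Omega_j$ its symbol is $(\xi'\wedge\nabla_{\xi'})_jq$. This vanishes on the cone if $q$ does, because the cone is invariant under rotations. The lemma follows by induction.
\end{proof}

\section{Bounds for boosts and null forms}

Let $v$ be a scalar function to which a speed $c$ has been assigned. With $L$ as in \eqref{boost}, put
\[
Gv=|Sv|+|Lv|,\qquad
X(v)=\sum_{|\alpha|\le1}\|\partial\Gamma^\alpha v\|_2+t\,\|\Box_cv\|_2 .
\]
The functions $\Gamma^\alpha v$ are assigned the same speed as $v$. Constants may depend on the speeds.

\begin{proposition}\label{key}
For $t\ge0$ we have $\|Gv\|_6\le CX(v)$.
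\end{proposition}

\begin{proof}
Since $Lv=c^2t\nabla v+x\,\partial_tv$,
\begin{align*}
\dive Lv&=c^2t\Delta v+x\cdot\nabla\partial_tv+3\partial_tv=\partial_t(S+2)v-t\,\Box_cv,\\
\curl Lv&=\nabla\partial_tv\wedge x=-\partial_t\Omega v .
\end{align*}
By Plancherel's theorem, $\|\nabla W\|_2^2=\|\dive W\|_2^2+\|\curl W\|_2^2$ for a vector field $W$. Thus $\|\nabla Lv\|_2\le CX(v)$. Also $\|\nabla Sv\|_2\le X(v)$ by definition. Now use $\|h\|_6\le C\|\nabla h\|_2$.
\end{proof}

The quantity $Gv$ measures how far $v$ is from being an outgoing wave concentrated on the cone $r=ct$.

\begin{lemma}\label{pointwise}
For $x\ne0$ let $\xi=(1,-x/(cr))$, so that $\xi_0^2=c^2|\xi'|^2$. Then
\begin{align}
|ct-r|\,|\partial_tv|&\le C\,Gv,\label{pw1}\\
t\,|\partial v-\xi\,\partial_tv|&\le C\,Gv.\label{pw2}
\end{align}
\end{lemma}

\begin{proof}
Dividing the identity
\[
(c^2t^2-r^2)\,\partial_tv=c^2t\,Sv-x\cdot Lv
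\]
by $ct+r$ gives \eqref{pw1}. Then \eqref{pw2} follows from
\[
c^2t\Bigl(\nabla v+\frac{x}{cr}\,\partial_tv\Bigr)=Lv+\frac xr\,(ct-r)\,\partial_tv .\qedhere
\]
\end{proof}

\begin{corollary}\label{decay}
For $t\ge0$ we have $(1+t)\|\partial v\|_\infty\le C\sum_{|\alpha|\le1}X(\Gamma^\alpha v)$.
\end{corollary}

\begin{proof}
Since $ct\le|ct-r|+r$, Lemma \ref{pointwise} gives
\[
(1+t)|\partial v|\le C\,Gv+C\jx|\partial v| .
\]
The last term is handled by \eqref{sob}. For the other, apply $\|h\|_\infty\le C\|h\|_6+C\|\nabla h\|_6$ to $Sv$ and $Lv$. The commutators of $\partial_j$ with $S$ and $L$ are translations, so
\[
\|Gv\|_\infty\le C\Bigl(\|Gv\|_6+\sum_{j=1}^3\|G\partial_jv\|_6+\|\partial v\|_6\Bigr).
\]
Proposition \ref{key} and Sobolev's inequality finish the proof.
\end{proof}

The next lemma treats null interactions and interactions of different speeds together.

\begin{lemma}\label{cubic}
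Let $v_1,v_2,v_3$ have speeds $\kappa_1,\kappa_2,\kappa_3$, and let $Q$ be admissible for these speeds. Put $w_1=v_1$ and $w_2=v_2$. Put $w_3=v_3$ if $Q$ is of the first kind, and $w_3=\partial v_3$, $Gw_3=\sum_bG\partial_bv_3$ if it is of the second. Then, for $x\neq0$,
\begin{equation}\label{cubicbound}
t\,|\partial_tv_1\,Q(v_2,v_3)|\le C\sum_{\{i,j,k\}=\{1,2,3\}}Gw_i\,|\partial w_j|\,|\partial w_k| .
\end{equation}
\end{lemma}

\begin{proof}
Call the sum on the right $R$, and let $\xi^{(i)}$ be the vector of Lemma \ref{pointwise} for the speed $\kappa_i$. By \eqref{pw2},
\[
\partial_av_i=\xi^{(i)}_a\partial_tv_i+O(t^{-1}Gv_i).
\]
If $Q$ is of the second kind, we apply \eqref{pw2} to $\partial_bv_3$ and then to $\partial_tv_3$, and get
\[
\partial_a\partial_bv_3=\xi^{(3)}_a\xi^{(3)}_b\partial_t^2v_3+O(t^{-1}Gw_3).
\]
Substituting one factor at a time, we find that
\[
\partial_tv_1\,Q(v_2,v_3)=\theta\,\Pi+O(t^{-1}R),\qquad
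\Pi=\partial_tv_1\,\partial_tv_2\,\partial_t^nv_3,
\]
where $n\in\{1,2\}$ is the kind of $Q$ and $\theta$ is bounded. If the speeds are all equal, then $\theta=q(\xi^{(1)})=0$. Otherwise $\kappa_i\ne\kappa_j$ for some $i$ and $j$, and by \eqref{pw1}
\[
|\kappa_i-\kappa_j|\,t\,|\Pi|\le\bigl(|\kappa_it-r|+|\kappa_jt-r|\bigr)|\Pi|\le CR .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with data in $C_0^\infty$ that satisfy \eqref{small}. Because of \eqref{sym}, $\partial u$ solves a symmetric hyperbolic system as long as $|\partial u|<\delta_0$. The standard local theory therefore gives the following; see \cite[Chapter 16]{T}, or \cite[Theorem 6.4.11]{Ho} for the scalar second order version.

\begin{theorem}\label{local}
Assume \eqref{sym}, and let $u_0,u_1\in C_0^\infty$ with $|\partial u(0,\cdot)|<\delta_0$. Then \eqref{system} has a smooth solution with $|\partial u|<\delta_0$ on a maximal interval $[0,T_*)$, and its support spreads with finite speed. If $T_*<\infty$, then on $[0,T_*)\times\R^3$ either $\sup|\partial u|=\delta_0$ or $\partial^2u$ is unbounded.
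\end{theorem}

We assign the speed $c_I$ to $u^I$, and set
\[
E_k(t)=\sum_{|\alpha|\le k}\|\partial\Gamma^\alpha u\|_2,\qquad
M(t)=(1+t)\sum_{|\alpha|\le4}\|\partial\Gamma^\alpha u\|_\infty .
\]
The hypothesis \eqref{small} implies $E_8(0)\le C\eps$; this routine point is checked after the main argument. By \eqref{sob}, also $M(0)\le C\eps$.

Let $\delta<\min(1,\delta_0)$ be a small constant, to be fixed below, and suppose that
\begin{equation}\label{boot}
M(t)\le\delta,\qquad0\le t\le T<T_* .
\end{equation}
We shall show that on $[0,T]$, with constants independent of $T$, $\delta$ and $\eps$,

\smallskip
{\bf i)} $E_8(t)\le C\eps(1+t)^{C_0\delta}$;

{\bf ii)} $E_6(t)\le C\eps$ and $M(t)\le C\eps$, provided that $C_0\delta\le1/18$.
\smallskip

\noindent Fix such a $\delta$, and take $\eps_0$ so small that $C\eps_0\le\delta/2$. Then ii) improves \eqref{boot}, so by continuity \eqref{boot} holds on all of $[0,T_*)$. Theorem \ref{local} then gives $T_*=\infty$.

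\medskip
\noindent{\bf Proof of i):}
Let $|\alpha|\le8$. Each term in Lemma \ref{commute} is a combination of products of a component of $\partial\Gamma^\beta u$ and a component of $\partial\Gamma^\gamma u$, where now $|\beta|+|\gamma|\le|\alpha|+1\le9$. One of the two orders is at most $4$, and we bound that factor by \eqref{boot}. In $P\Gamma^\alpha u$ the terms containing a factor of order $|\alpha|+1$ cancel. Therefore
\begin{align}
\|P\Gamma^\alpha u\|_2&\le C\delta(1+t)^{-1}E_8,&&|\alpha|\le8,\label{Pbound}\\
\|\Box\Gamma^\alpha u\|_2&\le C\delta(1+t)^{-1}E_{|\alpha|+1},&&|\alpha|\le7.\label{Boxbound}
\end{align}
The quantity $\mathcal E=\sum_{|\alpha|\le8}\int e(\Gamma^\alpha u)\,dx$ is comparable to $E_8^2$. By \eqref{energy} with $\ell=0$, \eqref{boot} and \eqref{Pbound}, it satisfies $\mathcal E'\le C\delta(1+t)^{-1}\mathcal E$. Gronwall's inequality gives i).

\medskip
\noindent{\bf Proof of ii):}
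By \eqref{Boxbound}, $X(\Gamma^\alpha u^I)\le CE_{|\alpha|+1}$ for $|\alpha|\le7$. So Proposition \ref{key} and Corollary \ref{decay} yield
\begin{align}
\|G\Gamma^\alpha u^I\|_6&\le CE_8,&&|\alpha|\le7,\label{L6}\\
\|\partial\Gamma^\alpha u\|_\infty&\le C(1+t)^{-1}E_{|\alpha|+2},&&|\alpha|\le6.\label{Linfty}
\end{align}
In particular $M\le CE_6$, and it suffices to bound $E_6$. Since $\|h\|_3\le\|h\|_2^{2/3}\|h\|_\infty^{1/3}$, we also have
\begin{equation}\label{L3}
\|\partial\Gamma^\alpha u\|_3\le C(1+t)^{-1/3}E_8,\qquad|\alpha|\le6 .
\end{equation}

For $t\le1$ the bound for $E_6$ follows from i). For $t\ge1$ and $|\alpha|\le6$ we use the flat energy identity
\[
\frac{d}{dt}\int\bigl(|\partial_t\Gamma^\alpha u^I|^2+c_I^2|\nabla\Gamma^\alpha u^I|^2\bigr)dx
=2\int\partial_t\Gamma^\alpha u^I\;\Box_{c_I}\Gamma^\alpha u^I\,dx .
\]
By Lemmas \ref{commute} and \ref{cubic}, the right side is bounded by finitely many terms
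\[
Ct^{-1}\int Gw_i\,|\partial w_j|\,|\partial w_k|\,dx
\le Ct^{-1}\|Gw_i\|_6\,\|\partial w_j\|_3\,\|\partial w_k\|_2 .
\]
Here $w_1$ and $w_2$ are obtained from components of $u$ by applying at most six vector fields, and $w_3$ by applying at most seven. Interchanging $j$ and $k$ if necessary, we may assume that $j\ne3$. Then \eqref{L6} and \eqref{L3} bound each term by $Ct^{-4/3}E_8^3$. By i), and since $3C_0\delta\le1/6$,
\[
E_6(t)^2\le C\eps^2+C\eps^3\int_1^\infty s^{-4/3+1/6}\,ds\le C\eps^2 .
\]
This proves ii).

\medskip
What is left is bookkeeping for the spaces $\HH^k$, and does not involve the null condition. Put $U=\partial u$. For a fixed $\sigma\in\{0,1\}$ let
\[
Y_k(t)=\sum_{|\beta|\le k}\|\jx^{|\beta|+\sigma}\partial^\beta U\|_2,\qquad Y_{-1}=0,
\]
where the $\partial^\beta$ are space-time derivatives. The value $\sigma=1$ is needed only for the last assertion of the theorem.

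\medskip
\noindent{\bf Initial values:}
Solving \eqref{system} for $\partial_t^2u$ gives an equation
\[
\partial_tU=\sum_{j=1}^3A_j(U)\partial_jU+b(U)(U,U),
\]
with $b(U)$ bilinear and with coefficients that are smooth for $|U|\le\delta_0$. By induction, $\partial^\beta U$ is a sum of terms $a(U)\nabla^{j_1}U\cdots\nabla^{j_p}U$, with $a$ smooth, $p\ge1$, $j_1\ge\dots\ge j_p\ge0$, and
\[
j_1+\dots+j_p\le|\beta|\le j_1+\dots+j_p+p-1 .
\]
Indeed, each differentiation raises $\sum j_i$ by at most one and $p+\sum j_i$ by at least one.

Let $|\beta|\le k$ and $k\ge4$, so that $j_i\le k-2$ for $i\ge2$. Estimate $\jx^{j_1+\sigma}\nabla^{j_1}U$ in $L^2$, and each remaining $\jx^{j_i+1}\nabla^{j_i}U$ in $L^\infty$ by \eqref{sob}. This bounds $Y_k(0)$ by a polynomial without constant term in $\|\jx^\sigma U(0,\cdot)\|_{\HH^k}$. The fields $\Gamma$ have coefficients of degree at most one, so $E_8(0)\le CY_8(0)$. Taking $\sigma=0$, we get $E_8(0)\le C\eps$, as claimed.

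\medskip
\noindent{\bf Propagation of the weights:}
If $|\beta|=k$, then $P\partial^\beta u$ is a combination of products $\partial^iU\,\partial^jU$ with $i\le j\le k$ and $k\le i+j\le k+1$. If $j\ge k-1$, then $i\le2$, and $\jx|\partial^iU|\le CE_4\le C$ by \eqref{sob} and ii). If $j\le k-2$, then $\jx^i|\partial^iU|\le CY_k$ by \eqref{sob}, while $\|\jx^{j+\sigma}\partial^jU\|_2\le CY_{k-1}$. Hence
\[
\|\jx^{k+\sigma}P\partial^\beta u\|_2\le C_k(1+Y_{k-1})Y_k .
\]
By \eqref{energy}, the quantity $\mathcal Y_k=\sum_{|\beta|\le k}\int\jx^{2|\beta|+2\sigma}e(\partial^\beta u)\,dx$, which is comparable to $Y_k^2$, satisfies $\mathcal Y_k'\le C_k(1+Y_{k-1})\mathcal Y_k$. By induction on $k$ and the previous step, $Y_{m-1}(t)$ is bounded on $[0,T]$ in terms of $m$, $T$ and $\|\jx^\sigma U(0,\cdot)\|_{\HH^{m-1}}$.

\medskip
\noindent{\bf General data:}
Let $(u_0,u_1)$ be as in Theorem \ref{main}. After subtracting a constant from $u_0$, which does not affect the equation, we have $u_0\in L^6$, and $u_0/\jx\in L^2$ by Hardy's inequality. Cutting off and mollifying therefore gives data $(u_0^n,u_1^n)\in C_0^\infty$ with $(\nabla u_0^n,u_1^n)\to(\nabla u_0,u_1)$ in $\HH^{m-1}$ and $u_0^n\to u_0$ uniformly.

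If we halve $\eps_0$, the corresponding solutions $u^n$ are global for large $n$, and they satisfy ii) uniformly. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^2$ on compact sets to a solution $u$ with the given data and with $|\partial u|\le C\eps(1+t)^{-1}$. The bounds for $Y_{m-1}$ with $\sigma=0$ pass to the limit by weak compactness. Thus $\partial u(t,\cdot)\in\HH^{m-1}$ for every $t$, with locally bounded norm.

If also $u_0\in\HH^m$ and $\jx u_1\in\HH^{m-1}$, the same approximations are bounded in the norms with $\sigma=1$. Then $\jx\nabla u(t,\cdot)\in\HH^{m-1}$ and $u(t,\cdot)=u_0+\int_0^t\partial_tu\,ds\in L^2$, that is, $u(t,\cdot)\in\HH^m$.

Finally, let $\tilde u$ be another $C^2$ solution with the same data, and put $w=\tilde u-u$. Subtracting the equations shows that $|Pw|\le C|\partial w|$ on each compact set. Integrate \eqref{identity}, with $v=w$, over the slices of a cone $|x|\le R-\Lambda t$, where $\Lambda$ is so large that the lateral term has a favorable sign. Gronwall's inequality gives $w=0$ in the cone, and $R$ is arbitrary. This completes the proof. \qed

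\end{document}
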